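# Refined counts of rational plane curves and the Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Block–Göttsche polynomials $G_d(q)$ interpolate between the complex ($q=1$) and the real ($q=-1$) counts of rational plane curves. At these two values their exponential generating function satisfies an algebraic differential equation. We show that the values of $q$ with this property are exactly the roots of unity. The count is a count of labelled trees, governed by a first order p.d.e. whose characteristics form a Toda lattice. At a root of unity we integrate this lattice and obtain an explicit finite system of differential equations. Off the unit circle we find the asymptotics of $G_d(q)$.

## 1. The main problem

Suppose $3d-1$ generic points are given in the projective plane. The number $N_d$ of complex rational curves of degree $d$ through them does not depend on the points. If the points are real, the same holds for Welschinger's signed count $W_d$ of the real curves. Block and Göttsche [BG] introduced a Laurent polynomial $G_d(q)$ with $G_d(1)=N_d$ and $G_d(-1)=W_d$. It is a tropical invariant [IM], and it encodes Gromov–Witten invariants of all genera [Bo]. We use its description by the floor diagrams of [BM, FM].

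A *floor diagram* of degree $d$ is a tree with $d$ vertices, called *floors*, whose edges $e$ are oriented and carry positive integer weights $k(e)$. It also has $d$ half-edges of weight $1$, called *sources*, each entering a floor. At every floor the incoming weight must exceed the outgoing weight by $1$. A *marking* labels the floors, edges and sources bijectively by $1,\dots,3d-1$, increasingly along the orientation. By [BG],
$$G_d(q)=\sum\prod_{e}[k(e)]^2,\qquad [k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},$$
where the sum is over isomorphism classes of marked diagrams. Thus $G_d(q)=G_d(1/q)$, and
$$G_1=G_2=1,\qquad G_3=10+(q+q^{-1}),$$
$$G_4=404+94(q+q^{-1})+13(q^2+q^{-2})+(q^3+q^{-3}).\tag{1.1}$$
For $q\in\mathbb C^*$ set
$$\Phi(t)=\Phi_q(t)=\sum_{d\ge1}G_d(q)\frac{t^{3d-1}}{(3d-1)!}.$$
A formal series is *differentially algebraic* if there is a nontrivial polynomial relation over $\mathbb C$ among $t$, the series and its derivatives.

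The simplest case is $q=1$. If $F(3\log t)=t\Phi_1(t)$, Kontsevich's recursion [KM] reads
$$(27+2F'-3F'')F'''=6F-33F'+54F''+(F'')^2 .$$
This equation is the starting point for the asymptotics of $N_d$ and its higher genus analogues [DI, GTX]. For $q=-1$, Solomon's relations, proved by Chen, give differential equations linking $\Phi_{-1}$ with one auxiliary series [CZ, §3].

For general $q$ there are recursions of Caporaso–Harris type [GS, BG], but they involve auxiliary numbers indexed by pairs of partitions. This raises the question of whether Kontsevich's equation can be refined.

**Problem.** For which $q$ is $\Phi_q$ differentially algebraic?

To our knowledge, no value other than $\pm1$ was known to have this property. Real values $q>1$ are easily excluded, because all terms are then positive and $G_d(q)$ grows too fast. For complex $q$ there are cancellations.

## 2. The main results

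We solve the problem completely. In Theorem 8.1 we prove that

> $\Phi_q$ is differentially algebraic if and only if $q$ is a root of unity.

The plan comes from Nicolaescu's count of Morse functions on the sphere [N]. He removes an extreme label from a labelled tree, turns the recurrence into a first order p.d.e., and integrates its Hamiltonian characteristics with a conservation law. His system has one degree of freedom. Ours has infinitely many, but it is integrable.

In Section 3 we show that the characteristics solve a boundary value problem for the Toda lattice. In Section 4 we take $q$ of finite order $N\ge2$. The lattice becomes periodic, and its conserved quantities form a polynomial
$$P(\lambda,t)=\lambda^N-N\Phi'(t)\lambda^{N-2}+\cdots .$$

In Sections 5 and 6 we encode the remaining variables by an elliptic integral and derive the refined equation (Theorem 6.1):
$$\partial_\lambda\Bigl(K_t-\frac{P_t}{P_\lambda}K_\lambda+\frac{(P^3-27)P_{\lambda\lambda}}{P_\lambda^3}\Bigr)=P .$$
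Here $P_\lambda K$ is a polynomial in $\lambda$ of degree at most $2N$. It follows that $\Phi$ satisfies an algebraic differential equation of order at most $3N$. We write out and test the case $N=3$.

In Section 7 we use the open Toda chain to prove that for $|q|>1$ (Theorem 7.3)
$$G_d(q)\sim \frac{q^{(d-1)(d-2)/2}}{(1-q^{-1})^{3d-2}}\prod_{n\ge1}(1-q^{-n})^{-3}.$$
For the coefficients of small codegree this formula is due to Mével [Me], following [BJ]. The new point is the control of all the other coefficients. Section 8 completes the classification.

Several tools are classical. Getzler and Vakil wrote the Caporaso–Harris recursion as a p.d.e. [Ge, V]. We use Moser's solution of the open Toda chain [Mo], and the motion of the Dirichlet spectrum of the periodic chain [KvM]. Proposition 4.1 is an analogue of Chambers' relation for Harper's operator [Ch]. Applying a Picard–Fuchs operator to an elliptic integral is Manin's device [Ma].

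## 3. The anatomy of a floor diagram

Assume $q\neq1$. Fix a square root $h$ of $q$ and set
$$\kappa=h-h^{-1},\qquad \delta f(z)=\frac{f(hz)-f(z/h)}{\kappa},$$
so that $\delta z^k=[k]z^k$.

Replace the labels by real *heights* in $[0,t]$, increasing along the orientation. Each marking corresponds to a simplex of volume $t^{3d-1}/(3d-1)!$. Hence $\Phi(t)$ is the total weighted volume of all diagrams with heights.

A *branch* at a floor is either a source entering it, or an edge at this floor together with everything beyond that edge. Let $\varphi(z,s)$ be the weighted volume of the branches that can be attached to a floor of height $s$. Here a branch gets the factor $z^k$ if it enters the floor with weight $k$, and $z^{-k}$ if it leaves with weight $k$. Then $\varphi\in\mathbb C[z^{\pm1}][[s,t]]$, and unordered sets of branches are counted by $e^\varphi$. Set
$$u=z^{-1}e^{\varphi}.$$

A source contributes $sz$. Consider next an entering edge of weight $k$ that comes from a floor of height $r<s$. The height of the edge ranges over an interval of length $s-r$. The other branches at the lower floor have net inflow $k+1$, so they are counted by the coefficient of $z^k$ in $u(z,r)$. Leaving edges are treated in the same way. Therefore
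$$\varphi=sz+I(\delta^2u),\qquad I(g):=\int_0^s(s-r)\,g^+(r)\,dr+\int_s^t(r-s)\,g^-(r)\,dr,\tag{3.1}$$
where $g^+$ and $g^-$ collect the positive and the negative powers of $z$. This equation determines $\varphi$, since $I$ raises the degree in $(s,t)$.

The highest element of a diagram is a floor. Hence
$$\Phi'(t)=[z^0]\,u\big|_{s=t}.\tag{3.2}$$
Put $v=z+\partial_sI(\delta u)$. Differentiating (3.1) gives the next statement.

**Proposition 3.1.** *The series $u,v$ satisfy the Toda equations*
$$\partial_su=u\,\delta v,\qquad \partial_sv=\delta u .$$
*At $s=0$, the series $\varphi$ and $v-z$ contain only negative powers of $z$. At $s=t$, the series $\varphi$ and $v$ contain only positive powers.*

**Remark 3.2.** Allow the diagrams to have outgoing half-edges of weight $k$, counted by $y_k$ if labelled and by $x_k$ if not. Let $S$ be the resulting generating function, plus the term $ty_1$. Removing the highest label gives the first order equation
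$$S_t=y_1+\sum_k y_kS_{x_k}+[z^1]\exp\sum_k\bigl([k]^2S_{y_k}z^k+x_kz^{-k}\bigr).$$
Along its characteristics the exponent obeys $\partial_s^2\varphi=\delta^2u$. We derived these characteristic equations directly, since this also supplies their boundary conditions.

## 4. Conservation laws

In Sections 4–6, $q$ has finite order $N\ge2$. We choose $h$ with $h^N=(-1)^{N+1}$, which is automatic for even $N$.

The numbers $[k]$ are now bounded, and this makes the series converge. Give $\sum c_{kij}z^ks^it^j$ the Banach algebra norm $\sum|c_{kij}|2^{|k|}\varepsilon^{i+j}$. The operator $I\delta^2$ has norm $O(\varepsilon^2)$, so for small $\varepsilon$ the right side of (3.1) is a contraction of the unit ball. Hence $u,v$ are holomorphic for $\frac12<|z|<2$ and $|s|,|t|<\varepsilon$. By Proposition 3.1 they extend meromorphically to $|z|<2$ when $s=t$, and to $\frac12<|z|\le\infty$ when $s=0$. The only poles are at $0$ and $\infty$.

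Define the $N$-periodic sequences $v_n=v(q^nz)$ and $u_n=u(q^nz/h)$. They satisfy
$$\kappa\,\partial_su_n=u_n(v_n-v_{n-1}),\qquad \kappa\,\partial_sv_n=u_{n+1}-u_n .$$
Equivalently, $\kappa\,\partial_sT_n=B_{n+1}T_n-T_nB_n$, where
$$T_n=\begin{pmatrix}\lambda-v_n&-u_n\\1&0\end{pmatrix},\qquad B_n=\begin{pmatrix}0&-u_n\\1&v_{n-1}-\lambda\end{pmatrix}.$$
Thus $T=T_N\cdots T_1$ satisfies $\kappa\,\partial_sT=[B_1,T]$.

**Proposition 4.1.** *We have $\det T=z^{-N}$ and $\operatorname{tr}T=P(\lambda,t)-z^N$, where*
$$P=\lambda^N-N\Phi'(t)\lambda^{N-2}+\cdots$$
*is a polynomial in $\lambda$ with coefficients holomorphic for $|t|<\varepsilon$.*

**Proof.** Since $[k]=0$ when $N\mid k$, the series $\varphi$ contains no power of $z^N$. So $\sum_{n=1}^N\varphi(q^nz/h)=0$, and
$$\det T=\prod_n u_n=h^Nq^{-N(N+1)/2}z^{-N}=z^{-N}.$$

The trace is independent of $s$ and invariant under $z\mapsto qz$. It is a sum over the coverings of an $N$-cycle by single sites, with weights $\lambda-v_n$, and by adjacent pairs, with weights $-u_n$. At $s=t$ all its exponents of $z$ are at least $-N/2$. At $s=0$ they are at most $N$, and the coefficient of $z^N$ is $\prod_n(-q^n)=-1$. Hence $\operatorname{tr}T+z^N$ does not depend on $z$.

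At $s=t$ the series $v$ has only positive powers. So the coefficients of $\lambda^{N-1}$ and $\lambda^{N-2}$ in $P$ are $0$ and $-N[z^0]u$. Now apply (3.2). ∎

Write $T^{ij}$ for the entries of $T$, and put $U=T^{21}$ and $y=T^{11}-T^{22}$. Then $U$ is monic of degree $N-1$ in $\lambda$, and
$$\kappa\,\partial_sU=y+(v_0-\lambda)U,\qquad \kappa\,\partial_sy=-2(T^{12}+u_1U),\tag{4.1}$$
$$y^2+4T^{12}U=(P-z^N)^2-4z^{-N}=:F(z).\tag{4.2}$$
If $P^3\ne27$, the zeros of $F$ in $\mathbb C^*$ are simple.

## 5. An elliptic integral

Consider the curves
$$E_w:\ X+Y+\frac1{XY}=w,\qquad \varpi=\frac{dX}{X\bigl(Y-\frac1{XY}\bigr)} .$$
The substitution $X=-1/\xi$, $Y=-\eta/\xi$ gives the Weierstrass form $\eta^2+w\xi\eta+\eta=\xi^3$, with $\varpi=d\xi/(2\eta+w\xi+1)$. We complete $E_w$ in this form, with origin $O$ at infinity. We need two classical facts.

**(E1)** $E_w$ is smooth for $w^3\ne27$. The periods of $\varpi$ span the solutions of the operator
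$$\mathcal L=\partial_w(w^3-27)\partial_w+w .$$

**(E2)** The family has a nodal degeneration at each $w_0$ with $w_0^3=27$, and at $w_0=\infty$ after rescaling $\xi,\eta$ by $w^2,w^3$. Near such a point [Ko],
$$E_w=\mathbb C^*/Q(w)^{\mathbb Z},\qquad \varpi=c(w)\,d\theta/\theta .$$
Here $Q$ and $c$ are holomorphic at $w_0$, $Q(w_0)=0$, and $c=O(1/w)$ if $w_0=\infty$. After any finite base change, a section that is meromorphic at $w_0$ is represented by a meromorphic function $\theta$.

Let $\Omega=\mathbb P^1\times\{|t|<\varepsilon\}$, with coordinates $(\lambda,t)$. Let $\Omega^\circ$ be the part where $\lambda\ne\infty$ and $P^3\ne27$. We call two functions *congruent* if, locally on $\Omega^\circ$, they differ by $\pi(P(\lambda,t))$ with $\mathcal L\pi=0$.

**Lemma 5.1.** *Let $\sigma$ be a meromorphic section of the family $E_{P(\lambda,t)}$ over an open subset of $\Omega$. Near every point outside a discrete set, $\int_O^\sigma\varpi$ is congruent to a holomorphic function. Along $\lambda=\infty$ this function can be taken to be $O(\lambda^{-N})$.*

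**Proof.** As a map to $\mathbb P^2$, the section is holomorphic off a discrete set. This settles the points of $\Omega^\circ$.

Now take a smooth point of the curve $\Omega\setminus\Omega^\circ$, and coordinates $(\zeta,\tau)$ in which this curve is $\zeta=0$. Then $Q(P)$ is $\zeta^m$ times a unit, with $m>0$. For $\zeta\ne0$, lift $\sigma$ to a locally holomorphic function $\theta$. By (E2), on each slice $\tau=\mathrm{const}$ it is single valued and equals $\zeta^k$ times a unit. The integer $k$ is a winding number, so it does not depend on $\tau$. The Laurent expansion in $\zeta$ then shows that $\theta/\zeta^k$ is a holomorphic unit in both variables.

Both $c$ and $c\log Q$ are annihilated by $\mathcal L$. So $c(P)\bigl(\log\theta-\frac km\log Q(P)\bigr)$ has the required properties. ∎

At $s=t=0$, the function $U$ is a nonzero Laurent polynomial in $z$ for every finite $\lambda$. Also $\lambda^{1-N}U=1$ at $\lambda=\infty$. By compactness, after decreasing $\varepsilon$, we can cover $\mathbb P^1$ by finitely many discs $\Delta_j$ and choose radii $r_j\in(\frac12,2)$ such that
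$$U\neq0\quad\text{for }\lambda\in\Delta_j,\ |z|=r_j,\ |s|,|t|<\varepsilon .$$
Near $\lambda=\infty$ we normalize $U$ and $T$ by powers of $\lambda$.

At a zero $z\in\mathbb C^*$ of $U$ the matrix $T$ is triangular. By Proposition 4.1,
$$p(z,s):=(z^N,T^{11})\in E_P,$$
and at this point $Y-1/(XY)=y$. Over $\Delta_j\times\{|t|<\varepsilon\}$ form the sum in $E_P$, with multiplicities,
$$\sigma_j=\sum_{\substack{0<|z|<r_j\\ U|_{s=t}=0}}p(z,t)\ +\sum_{\substack{r_j<|z|<\infty\\ U|_{s=0}=0}}p(z,0).$$

This is a meromorphic section. Indeed, by Weierstrass preparation, the zeros in the first sum are the nonzero roots of a monic polynomial with coefficients holomorphic in $(\lambda,t)$. By Weierstrass division, $z^NT^{11}$ agrees at these roots with a polynomial in $z$ with holomorphic coefficients. So the points form a Galois stable family over the field of meromorphic functions, and their sum is defined over that field. The second sum is treated in the coordinate $1/z$.

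Finally set
$$\nu_j=\frac{\kappa}{N^2}\int_O^{\sigma_j}\varpi+\frac1N\int_0^t\Bigl(\frac1{2\pi i}\oint_{|z|=r_j}\frac{dz}{zU}\Bigr)ds .$$

**Lemma 5.2.** *The functions $\nu_i$ and $\nu_j$ are congruent on their common domain.*

**Proof.** Fix a generic $(\lambda,t)\in\Omega^\circ$ in this domain, and suppose $r_i<r_j$. As $s$ varies, the zeros $z(s)$ of $U$ in the annulus $r_i<|z|<r_j$ cannot reach its boundary.

These zeros are simple outside a discrete set of values of $s$. Otherwise $U=U_z=0$ along some $z(s)$, and hence $\partial_sU=0$ there. Then (4.1) gives $y=0$, and (4.2) gives $F=F_z=0$, which is impossible.

Along a simple zero, (4.1) and (4.2) yield
$$\frac{dz}{ds}=-\frac{y}{\kappa U_z},\qquad \frac{dy}{ds}=-\frac{yy_z+2T^{12}U_z}{\kappa U_z}=-\frac{F_z}{2\kappa U_z}.$$
On the curve $y^2=F(z)$ we have $\varpi=N\,dz/(zy)=2N\,dy/(zF_z)$, and $y,F_z$ never vanish together. Therefore
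$$\varpi\Bigl(\frac{dp}{ds}\Bigr)=-\frac N\kappa\operatorname{Res}_{z(s)}\frac{dz}{zU}.$$

Sum over the zeros in the annulus and integrate from $s=0$ to $s=t$. Up to a period, the left side becomes $\int_O^{\sigma_j}\varpi-\int_O^{\sigma_i}\varpi$. By the residue theorem, its contribution to $\nu_j-\nu_i$ cancels that of the contour integrals. ∎

Since $1/U=\lambda^{1-N}+O(\lambda^{-N})$ on the contour near $\lambda=\infty$, the two lemmas combine as follows.

**Proposition 5.3.** *There is a discrete set $\Sigma\subset\Omega$, and near each point of $\Omega\setminus\Sigma$ a holomorphic function $\nu$, such that any two of these functions are congruent on their common domain. Near $\lambda=\infty$,*
$$\nu=\frac tN\lambda^{1-N}+O(\lambda^{-N}).\tag{5.1}$$

## 6. The differential equation

Call $t$ *generic* if $\mathbb P^1\times\{t\}$ misses $\Sigma$. This excludes countably many values. Where $P_\lambda\neq0$ we may use $w=P(\lambda,t)$ and $t$ as coordinates. The corresponding commuting vector fields are
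$$\partial_w=\frac1{P_\lambda}\partial_\lambda,\qquad \nabla=\partial_t-\frac{P_t}{P_\lambda}\partial_\lambda .$$

The expressions $P_\lambda\nabla\nu$ and $P_\lambda^3\mathcal L\nu$ are holomorphic wherever $\nu$ is and $\lambda$ is finite. They do not change when $\nu$ is replaced by a congruent function. By Hartogs' theorem they extend to holomorphic functions on $\mathbb C\times\{|t|<\varepsilon\}$.

For generic $t$, the expansion (5.1) and the bound $\deg P_t\le N-2$ give $P_\lambda\nabla\nu=1+O(1/\lambda)$ and $\mathcal L\nu=O(\lambda)$. By Liouville's theorem and continuity, $P_\lambda^3\mathcal L\nu$ is a polynomial in $\lambda$ of degree at most $3N-2$, and
$$P_\lambda\nu_t-P_t\nu_\lambda=1 .\tag{6.1}$$

For generic $t$, the rational form $P_\lambda\,\mathcal L\nu\,d\lambda$ equals locally
$$d\Bigl(\frac{(P^3-27)\nu_\lambda}{P_\lambda}\Bigr)+P\nu P_\lambda\,d\lambda .\tag{6.2}$$
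So it has no residues. It therefore has a rational primitive $K=R/P_\lambda$, where $R$ is a polynomial of degree at most $2N$.

The coefficients of $R$ solve the linear system $R_\lambda P_\lambda-RP_{\lambda\lambda}=P_\lambda^3\mathcal L\nu$. This system is holomorphic in $t$ and solvable for generic $t$. Hence we can choose $R$ with coefficients in the field $\mathcal M$ of meromorphic functions of $t$. We normalize $K$ so that its expansion at $\lambda=\infty$ has no constant term.

**Theorem 6.1.** *Suppose $q$ has order $N\ge2$. Then $P$ and $K=R/P_\lambda$ satisfy*
$$\partial_\lambda\Bigl(K_t-\frac{P_t}{P_\lambda}K_\lambda+\frac{(P^3-27)P_{\lambda\lambda}}{P_\lambda^3}\Bigr)=P,\tag{6.3}$$
$$P_tR\equiv27-P^3\pmod{P_\lambda},\tag{6.4}$$
*and $R$ is invertible modulo $P_\lambda$ in $\mathcal M[\lambda]$. Moreover, $\Phi',\Phi'',\dots,\Phi^{(3N)}$ are algebraically dependent over $\mathbb C$.*

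**Proof.** We have $\partial_wK=\mathcal L\nu$, and $\nabla\nu=1/P_\lambda$ by (6.1). Since $\nabla$ commutes with $\partial_w$ and $\mathcal L$,
$$\partial_w\nabla K=\mathcal L\frac1{P_\lambda}=-\partial_w\frac{(P^3-27)P_{\lambda\lambda}}{P_\lambda^3}+\frac P{P_\lambda}.$$
This is (6.3).

Near a zero of $P_\lambda$, formula (6.2) gives $R\equiv(P^3-27)\nu_\lambda$ modulo $P_\lambda$, while (6.1) gives $P_t\nu_\lambda\equiv-1$. This proves (6.4).

Suppose $P^3-27$ and $P_\lambda$ had a common factor in $\mathcal M[\lambda]$. Then $P_\lambda=0$ and $P$ would be constant along some holomorphic curve $\lambda(t)$. This would force $P_t=0$ on that curve, contrary to (6.1). So $P^3-27$ is invertible modulo $P_\lambda$, and by (6.4) so is $R$.

Let $\mathbb F\subset\mathcal M$ be the field generated over $\mathbb C$ by the coefficients of $P$ and $R$. The polynomial $P$ has $N-1$ free coefficients, and $R$ has $2N$ after our normalization. So $\mathbb F$ has transcendence degree at most $3N-1$.

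Since $\deg P_t<\deg P_\lambda$, the congruence (6.4) shows that $P_t\in\mathbb F[\lambda]$. Then (6.3) and the normalization give $K_t\in\mathbb F(\lambda)$, and hence $R_t\in\mathbb F[\lambda]$. Thus $\mathbb F$ is closed under $d/dt$. It contains $\Phi'$ by Proposition 4.1. ∎

**Example 6.2.** Take $N=3$, and write $P=\lambda^3-3\psi\lambda+3\rho$ with $\psi=\Phi'$. Evaluating $\operatorname{tr}T$ at $s=t=0$ gives $\rho(0)=1$.

By (3.1), $P$ is invariant under $(\lambda,t)\mapsto(q\lambda,t/q)$. Equation (6.3) is affine in $K$, so we may average $K$ over this symmetry. We may also add to $K$ a constant multiple of $P$, or a function of $t$. Expanding (6.3) in partial fractions, we then find
$$K=\frac{t}{36}\lambda^4-\frac{2t\psi+\Phi}{18}\lambda^2+c\lambda+\frac{a\lambda-b}{\lambda^2-\psi},$$
where $a,b,c$ vanish at $t=0$ and
$$c'=\rho+\tfrac19t\rho',\qquad a'=6\rho\psi-c\psi'-\tfrac19\rho'(t\Phi)',$$
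$$b'=6\rho^2+\tfrac{20}9\psi^3-c\rho'-\tfrac19\psi\psi'(t\Phi)',$$
$$a\psi\psi'+b\rho'=4\rho\psi^3+3\rho^3-3,\qquad a\rho'+b\psi'=6\rho^2\psi+\tfrac89\psi^4 .$$

The last two equations determine the coefficients $[t^{3n}]\rho$ and $[t^{3n+1}]\psi$ in turn, since these occur with the nonzero factors $18n-9$ and $18n$. Starting from $\psi=t+\cdots$ we obtain
$$\rho=1+\frac{t^3}{3!}+7\frac{t^6}{6!}+185\frac{t^9}{9!}+\cdots,\qquad \psi=t+\frac{t^4}{4!}+9\frac{t^7}{7!}+299\frac{t^{10}}{10!}+\cdots .$$
At a primitive cube root of unity, (1.1) does give $G_3=9$ and $G_4=404-94-13+2=299$.

## 7. Growth off the unit circle

Put $x=1/q$ and
$$f_d(x)=x^{(d-1)(d-2)/2}(1-x)^{3d-2}G_d(1/x)=\sum_if_{d,i}x^i .$$
It is convenient to admit edges of weight $0$, in either orientation and with an extra factor $\frac12$. Since $[0]=0$, this does not change $G_d$.

A *levelling* of a diagram gives each floor an integer level, with minimum $0$, so that adjacent floors differ by at most $1$. It also gives each source entering a floor of level $\ell$ one of the levels $\ell,\ell+1$. Its *coefficient* is the product of the following factors:

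- $-2$ for each edge between floors of equal level;
- $-1$ for each source with the higher of its two possible levels;
- $\frac12$ for each edge of weight $0$.

Expand the factor $q^k-2+q^{-k}$ of each edge, and assign one factor $1-x$ to each source. The balancing condition at the floors then shows that $f_{d,i}$ is the sum of the coefficients of the levelled marked diagrams with
$$i=\binom d2-\sum_{\text{floors}}\text{level}+\sum_{\text{sources}}\text{level}.$$
The weights are determined by the underlying tree with its sources. Counting labelled trees therefore gives
$$\sum_i|f_{d,i}|\le d^{O(d)}.\tag{7.1}$$

Sort the floor levels as $\ell_1\le\dots\le\ell_d$, and put $\mu_j=j-1-\ell_j$. This sequence starts at $0$ and has steps $0$ or $1$. Its sum, added to the sum of the source levels, is $i$. In particular $\mu_d\le\sqrt{2i}$, and $\mu_d$ is the number of floors in excess of one per level.

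We record a floor of level $n$ by a variable $D_n$, and a source of level $n$ by $Z_n$. The resulting monomial is the *type* of the diagram. It is determined by two partitions of size at most $i$, so at most $e^{O(\sqrt i)}$ types contribute to $f_{d,i}$.

**The open chain.** Take $t=1$, fix $J\geq 1$, and set $Z_{J+1}=0$. For $0\le n\le J$, let $\varphi_n(s)$ count the levelled branches at a floor of level $n$ and height $s$ whose own floors have levels in $\{0,\dots,J-1\}$. Put $u_n=D_ne^{\varphi_n}$ for $0\le n<J$, and $u_n=0$ otherwise. As in Section 3,
$$\varphi_n=s(Z_n-Z_{n+1})+I(u_{n-1}-2u_n+u_{n+1}).$$
In the definition of $I$, the part $g^+$ now consists of the monomials with more $Z$'s than $D$'s, plus half of those with equally many, and $g^-=g-g^+$.

Set $v_n=Z_n+\partial_sI(u_{n-1}-u_n)$. Then
$$\partial_su_n=u_n(v_n-v_{n+1}),\qquad \partial_sv_n=u_{n-1}-u_n,\qquad \partial_s\varphi_J=v_J .$$
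Let $L(s)$ be the tridiagonal matrix with diagonal $v_0,\dots,v_J$, superdiagonal $u_0,\dots,u_{J-1}$ and subdiagonal entries $1$. Moser's formula is
$$e^{\varphi_J(s)}=e^{\varphi_J(0)}\bigl(e^{sL(0)}\bigr)_{JJ}.\tag{7.2}$$
To check it, let $M$ be the lower triangular part of $L$, including the diagonal, so that $\partial_sL=[M,L]$. If $\partial_sg=Mg$ and $g(0)=1$, then $ge^{-sL(0)}$ is upper unipotent. Hence $(e^{sL(0)})_{JJ}=g_{JJ}=\exp\int_0^sv_J$.

Now reverse the direction of $s$ and the order of the levels. The same argument counts the sets of branches at a floor of level $J$ that have no sources and whose floors all have level above $J$. The initial matrix then has zero diagonal. The part with $n$ floors is
$$\frac{(1-s)^{2n}}{(2n)!}\sum_\gamma\ \prod_{\text{up steps of }\gamma}D_{J+\text{height reached}},\tag{7.3}$$
where $\gamma$ runs over the Dyck paths of length $2n$.

The first lemma is a form of Mével's result. We include a proof for completeness.

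**Lemma 7.1.** *If $d\ge8$ and $i\le d/4$, then $f_{d,i}=[x^i]\prod_{n\ge1}(1-x^n)^{-3}$.*

**Proof.** Let $J=\lfloor d/2\rfloor$. We have $\mu_j=0$ for $j\le d-i$. So each of the levels $0,\dots,J$ has one floor, and these floors form a path. All sources have level less than $J$, and at least $d-i$ of them enter the floor of level $0$. Hence the path is oriented upwards, with heights $s_0<\dots<s_J$.

The edges of the path and the sources contribute
$$\prod_{j=1}^J(s_j-s_{j-1})\cdot\exp\Bigl(s_0Z_0+\sum_{j=1}^J(s_j-s_{j-1})Z_j\Bigr).$$
The remaining $n=d-J-1$ floors contribute (7.3) at $s=s_J$. By Dirichlet's integral, the coefficient of $\prod Z_j^{\alpha_j}$ for a given Dyck path is $\prod_{j\ge1}(\alpha_j+1)/(3d-1)!$.

Summing over $\alpha$ gives $\prod_{j\geq1}(1-x^j)^{-2}$ up to the relevant order. The Dyck paths correspond to the partitions inside the staircase $(n-1,\dots,1)$, weighted by size. They give the third factor. ∎

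**Lemma 7.2.** *Let $m=d^{0.7}$. Uniformly for $i\le d^{1.1}$, we have $|f_{d,i}|\le d^{O(m)}$.*

**Proof.** It suffices to prove the bound for one type. Only $O(\sqrt i)=o(m)$ levels carry a source or more than one floor. So for large $d$ we can choose $J\in[m,2m]$ such that level $J$ has a single floor $V$ and no source has level $J+1$.

Each branch at $V$ has all its floors below level $J$ or all above it. We include the sources entering $V$ in the lower part. The type determines the monomials of both parts. The lower part has at most $3m$ floors, and the upper part has at most $i/J\le m$ sources. The contribution of the type is
$$(3d-1)!\int_0^1A(s)B(s)\,ds,$$
where $A$ and $B$ count the lower and upper parts, and $s$ is the height of $V$.

*The lower part.* Here $A$ is a coefficient of (7.2). At $s=0$, the series $e^{\varphi_J}$, $u_n$ and $v_n-Z_n$ contain only monomials with no more $Z$'s than $D$'s. In the last two, every monomial contains a $D$. In each series, the coefficients of the monomials with $b$ letters $D$ have absolute values summing to at most $C^b$, for an absolute constant $C$. Indeed, they count decorated rooted trees with $O(b)$ vertices, each of volume at most $1$.

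Expand $(L(0)^k)_{JJ}$ as a sum over closed walks, splitting each diagonal entry into $Z_n$ and $v_n-Z_n$. A walk that contributes to $A$ has at most $3m$ steps of the kinds $u_n$ and $v_n-Z_n$. Being closed, it has at most $3m$ subdiagonal steps. All its other steps are of the kind $Z_n$, and their number lies between $d-4m$ and $d$. There are $d^{O(m)}$ such walks, and each contributes at most $e^{O(m)}$. With $k_0=\lfloor d-4m\rfloor$ we obtain
$$|A(s)|\le d^{O(m)}\frac{s^{k_0}}{k_0!}.$$

*The upper part.* A path from $V$ to a floor of maximal level gains at least $d-4m$ levels. So it has at most $4m$ steps that do not go up, and only $O(m)$ floors and sources lie off it. Thus the upper part has $d^{O(m)}$ possible levelled shapes, each with coefficient at most $e^{O(m)}$ in absolute value.

Let $n_0=\lfloor d-6m\rfloor$. Beyond each of the first $n_0$ edges of the path there are more floors than sources. So these edges point away from $V$. These edges and their endpoints give $2n_0$ increasing heights in $[s,1]$. Hence
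$$|B(s)|\le d^{O(m)}\frac{(1-s)^{2n_0}}{(2n_0)!}.$$

The contribution of the type is therefore at most $d^{O(m)}(3d-1)!/(k_0+2n_0+1)!=d^{O(m)}$ in absolute value. ∎

Fix $r<1$. By Lemma 7.2 for $d/4<i\le d^{1.1}$, and by (7.1) for larger $i$, the sum $\sum_{i>d/4}|f_{d,i}|r^i$ tends to $0$. Together with Lemma 7.1, this establishes the asymptotic formula.

**Theorem 7.3.** *Locally uniformly for $|q|>1$,*
$$\lim_{d\to\infty}q^{-(d-1)(d-2)/2}(1-q^{-1})^{3d-2}G_d(q)=\prod_{n\ge1}(1-q^{-n})^{-3}.$$

## 8. The classification

We need two theorems about a differentially algebraic formal series $\sum c_nt^n$.

- (Maillet [Mai].) There is a constant $C$ such that $|c_n|\le C^{n+1}(n!)^C$ for all $n$.
- (Sibuya and Sperber [SS].) If the $c_n$ lie in a number field, the series has a positive radius of convergence at every finite place.

**Theorem 8.1.** *For $q\in\mathbb C^*$, the series $\Phi_q$ is differentially algebraic if and only if $q$ is a root of unity.*

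**Proof.** Roots of unity are covered by Kontsevich's equation and Theorem 6.1.

Conversely, suppose $\Phi_q$ satisfies an algebraic differential equation. Apply a suitable $\mathbb Q(q)$-linear map $\mathbb C\to\mathbb Q(q)$ to its coefficients. This gives a nontrivial equation over $\mathbb Q(q)$. So $\Phi_{q'}$ is differentially algebraic for the image $q'$ of $q$ under any embedding $\mathbb Q(q)\to\mathbb C$.

If $|q'|\ne1$, then Theorem 7.3 and the symmetry $G_d(q')=G_d(1/q')$ show that $\log|G_d(q')|$ grows like a positive multiple of $d^2$. This contradicts Maillet's theorem. Hence $q$ is algebraic, and all its conjugates have modulus $1$.

If $q$ is not a root of unity, Kronecker's theorem shows that it is not an algebraic integer. So $|q|_{\mathfrak p}>1$ at some finite place $\mathfrak p$. The Laurent polynomial $G_d$ has integer coefficients, and by Lemma 7.1 its leading term is $q^{(d-1)(d-2)/2}$ for $d\geq8$. Therefore
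$$\Bigl|\frac{G_d(q)}{(3d-1)!}\Bigr|_{\mathfrak p}\ge|q|_{\mathfrak p}^{(d-1)(d-2)/2}.$$
The $\mathfrak p$-adic radius of convergence is then zero, contrary to the theorem of Sibuya and Sperber. ∎

Taking $q$ transcendental over the coefficients of a proposed equation, we see in particular that no algebraic differential equation with coefficients in $\mathbb C(q)$ holds for $\Phi_q$ identically in $q$.
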